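# Prevalence of Chimera States in Star Networks: a Proof with Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study star networks of identical chaotic oscillators under diffusive, conjugate and mean-field coupling. The node is the classical Lorenz system, altered inside an arbitrarily small ball so that orbits pass through a bottleneck there. The isolated node gains no new attractor. We prove that, as the coupling increases, random initial states of a large star lead to desynchronization, then to chimera states, and finally to complete synchronization. The chimeras last forever at finite network size $N$. Both of their groups, and their number of positive Lyapunov exponents, are proportional to $N$. For diffusive and conjugate coupling they occur with probability at least $1-2e^{-cN}$, and for mean-field coupling with probability arbitrarily close to one. For each coupling we locate their onset to arbitrary relative precision.

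## I. Introduction

In a chimera state, identical oscillators in identical surroundings divide into a synchronized and a desynchronized group [1]. Meena, Murali and Sinha [2] found such states among the end-nodes of a star, in simulations of Rössler and Lorenz oscillators and in circuits. Their main observation was *prevalence*: between the desynchronized and the synchronized regimes, nearly every random initial state gave a chimera. Their evidence covered networks of up to 100 nodes. A recent extension to wheel networks also measures prevalence by simulation [3]. Simulation cannot establish permanence, and some chimeras of finite networks are long transients [4].

Existing theory mainly concerns existence and local stability. Cho, Nishikawa and Motter [5] related the observations of [2] to the fact that any partition of the end-nodes consists of independently synchronizable clusters. Zhang and Motter [6] explained how an incoherent group can stabilize a coherent one. There are rigorous constructions of chaotic weak chimeras of phase oscillators [7], of metastable chimeras in two coupled stars [8], and of locally stable chimeras in infinite populations of circle maps [9]. These works do not bound from below the probability that a large finite star reaches a permanent chimera.

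Here we prove such a bound for all three couplings of [2], and we show that macroscopic chimeras disappear just below an explicit threshold. The mechanism is multistability induced by the coupling, an idea we take from the numerical studies [10]. Our node differs from the Lorenz node of [2] inside one small ball away from the attractor. The theorem does not cover the unaltered nodes.

## II. Star Networks of Lorenz Oscillators with a Bottleneck

Node 1 is the hub, and there are $n=N-1$ end-nodes. Write $u_i=(x_i,y_i,z_i)$, $e=(1,0,0)$ and $\kappa=k/2$, where $k>0$ is the coupling strength. The networks of [2] are

$$
\dot u_1=f(u_1)+\lambda(m-x_1)e,\qquad \dot u_i=f(u_i)+\kappa(h-x_i)e\quad(i\ge2). \tag{1}
$$

With bars denoting averages over the end-nodes, the three couplings are:

| coupling | $h$ | $m$ | $\lambda$ |
|---|---|---|---|
| diffusive | $x_1$ | $\bar x$ | $n\kappa$ |
| conjugate | $y_1$ | $\bar y$ | $n\kappa$ |
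| mean-field | $x_1$ | $\bar x$ | $\kappa$ |

### A. Local dynamics

We start from the Lorenz field
$$g(u)=\big(10(y-x),\ (28-z)x-y,\ xy-\tfrac83z\big).$$
We use Tucker's theorem in the following standard form [11]. The field $g$ has a compact attractor $\Lambda$, with open basin $\mathcal B$, whose only equilibrium is the origin. Over $\Lambda$ there is a continuous invariant splitting $E^s\oplus E^c$ into a line and a plane, and areas in $E^c$ grow at a uniform exponential rate.

Let $R^2=y^2+(z-28)^2$. Whatever $x(t)$ is, the last two Lorenz equations give

$$
R\dot R=-y^2-\tfrac83z(z-28)\le 837-R^2. \tag{2}
$$

Thus $R$ decreases when $R\ge29$, and $\Lambda\subset\{R\le29,\ |x|\le29\}$.

Fix a precision $0<\varepsilon<1/2$. There is a point $P=(L,y_P,z_P)\in\mathcal B$ with

$$
R(P)>31,\qquad \rho:=R(P)+2\le\varepsilon L/8. \tag{3}
$$

To see this, flow a ball in $\mathcal B$ backwards for time $t$. Its volume grows as $e^{41t/3}$, while $R=O(e^{8t/3})$ and $|x|=O(e^{10t})$. The part with $R\le31$ has volume $O(e^{10t})$, and the part with $|x|\le9R/\varepsilon$ has volume $O(e^{8t})$. So some point lies in neither part. The symmetry $(x,y)\mapsto(-x,-y)$ lets us take $L>0$.

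Let $B\subset\mathcal B$ be any closed ball about $P$ of radius at most 1. Put $\xi=x-L$ and $w=(y-y_P,z-z_P)$. We alter $g$ inside $B$ in two steps.

First we turn the flow at $P$ into the direction $e$. In the forward invariant cylinder $R\le\rho$ we have $\dot x<0$ for $x>\rho$, so each orbit crosses the disc $x=L$ at most once. Take flow-box coordinates based on this disc. An orientation-preserving local diffeomorphism fixing $P$ agrees near $P$ with a diffeomorphism of arbitrarily small support. We may therefore conjugate $g$, inside $B$, so that these coordinates become $(\xi,w)$ near $P$. We also slow the flow down inside $B$. This gives a field $g_1$ that is a positive constant multiple of $e$ near $P$ and has $x$-component at most 1 on $B$. For small $d\le1/4$, each orbit of $g_1$ meets $Z=\{|\xi|,|w|\le2d\}$ in at most one segment.

Second, take a smooth $0\le\psi\le1$, supported inside $Z$ and equal to 1 on $Q=\{|\xi|,|w|\le d\}$. For $0\le\mu\le1/2$ set

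$$
f_\mu=(1-\psi)g_1+\psi\,(\mu+\xi^2,\,-14w). \tag{4}
$$

Our node is $f=f_\mu$ with $\mu>0$. In $Z$ the coordinate $\xi$ increases strictly and $|w|$ does not increase. Hence every orbit entering $Z$ leaves through the face $\xi=2d$ and never returns. *Every orbit of the isolated node is eventually a Lorenz orbit, and $\Lambda$ keeps the basin $\mathcal B$.*

The limiting field $f_0$ has a saddle-node at $P$. Let $W$ be the open set of points whose $f_0$-orbit enters $\{-d<\xi<0,\ |w|<d\}$, and let $\mathcal B_0$ be the $f_0$-basin of $\Lambda$. By the monotonicity of $\xi$ and $|w|$, an $f_0$-orbit that stays in $Z$ converges to $P$. So $W$ and $\mathcal B_0$ partition $\mathcal B$, apart from the null set of orbits that end in the plane $\xi=0$.

### B. Dynamical patterns

In the spirit of [3], call two end-nodes *linked* if $t^{-1}\int_0^t|x_i-x_j|\to0$. This is an equivalence relation. An end-node linked to no other is *solitary*. Given a tolerance $\eta$ and a fraction $p$, a solution is:

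- *desynchronized* if at least $(1-\eta)n$ end-nodes are solitary;
- a *chimera* if at least $(p-\eta)n$ end-nodes converge to one another exponentially, and at least $(1-p-\eta)n$ are solitary;
- *synchronized* if all end-nodes converge to one another exponentially.

All three notions refer to $t\to\infty$ at fixed $N$.

### C. Prevalence of chimera states

Draw the $N$ initial states independently from an absolutely continuous law $\nu$ with compact support in $\mathcal B$. Put $p=\nu(W)$, the probability of heading into the bottleneck, and define

$$
k^\pm_{\rm c}=\frac{2\mu}{(1\mp\varepsilon)L},\qquad
k^\pm_{\rm d}=\frac{2\mu}{(1-p\mp\varepsilon)L},\qquad
k^\pm_{\rm m}=2\left(\frac{\mu^2}{(1-p\mp\varepsilon)L}\right)^{1/3}. \tag{5}
$$

Let $k^\pm=k_{\rm c}^\pm$ for conjugate coupling and $k^\pm=k_{\rm d}^\pm$ for diffusive coupling. For mean-field coupling let $k^\pm=k_{\rm m}^\pm$ if the hub starts in $W$, and $k^\pm=k_{\rm c}^\pm$ otherwise.

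**Theorem.** *Suppose $0<p<1-\varepsilon$ and $0<\eta<\frac12\min(p,1-p)$. There are positive constants $\mu_0,k_0,k_1,N_0,c$, independent of $\mu$, $k$ and $N$, with the following property. For $0<\mu\le\mu_0$ we have $k^+<k_0$, and for $N\ge N_0\max(1,1/k)$ each statement below holds with probability at least $1-2e^{-cN}$.*

*(a) If $k\le k^-$, the solution is desynchronized.*

*(b) If $k^+\le k\le k_0$, the solution is a chimera. Its cluster ends in $Q$ and its solitary group ends near $\Lambda$. At least $cN$ singular values of the derivative of the flow grow exponentially along it.*

*(c) If $k\ge k_1$ and $\nu(R\le29)\ge\varepsilon$, the solution is synchronized.*

*For mean-field coupling, the bound in (a) and (b) is $1-\eta-2e^{-cN}$.*

For fixed $p$, the ratio $k^+/k^-$ tends to 1 as $\varepsilon\to0$. This is the sense in which the onset is sharp. The chimera window is wide, since $k_0/k^+\to\infty$ as $\mu\to0$. Under mean-field coupling the probability of a chimera rises in two steps: from about 0 to about $1-p$ at $k\sim\mu$, and then to about 1 at $k\sim\mu^{2/3}$.

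For example, the uniform law on a small cube centred at $P$ has $p=1/2$. Chimeras then become prevalent at approximately $2\mu/L$, $4\mu/L$ and $2(2\mu^2/L)^{1/3}$ for conjugate, diffusive and mean-field coupling respectively.

## III. Analytical Verification of Chimera States

We first show that each end-node ends near $\Lambda$ or near $P$. We then prove that nearly all those near $\Lambda$ are solitary, although every node feeds back on all the others. Finally we decide which end-nodes remain near $P$.

Choose $M\ge L+1$ so that $\Omega=\{R\le M,\ |x|\le M+1\}$ contains the support of $\nu$. By (2) and the sign of the coupling, $\Omega^N$ is forward invariant. Apply (2), and then the $x$-equation at the nodes with the largest and smallest $x$. After a time independent of $N$, $k$ and $\mu$, all nodes satisfy

$$
R\le\rho,\qquad -\rho-1\le x\le L+1. \tag{6}
$$

Constants written $C$ or $O(\cdot)$ do not depend on $N$, $k$ or $\mu$.

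### A. Sorting of the end-nodes

Each end-node, and also the mean-field hub, obeys

$$
\dot u=f_0(u)+b(t)e,\qquad |b|\le\mu+2(M+1)\kappa. \tag{7}
$$

**Lemma 1.** *Given $\delta_1>0$, for small $\mu$ and $\kappa$ every solution of (7) starting in the support of $\nu$ eventually stays within $\delta_1$ of $\Lambda$, or eventually stays within $\delta_1$ of $P$. For initial states in a fixed compact subset of $\mathcal B_0$, the first alternative holds after a uniform time.*

*Proof.* Choose $\delta_2$ so that unforced orbits starting within $\delta_2$ of $\Lambda$ stay within $\delta_1/2$ and converge to $\Lambda$. After a fixed time they are within $\delta_2/2$. Applying Gronwall's inequality on successive intervals of this length keeps weakly forced orbits within $\delta_1$. A compact subset of $\mathcal B_0$ reaches this region in bounded time, which proves the second assertion.

Every $f_0$-orbit in $\mathcal B$ lies in $\mathcal B_0$ or enters the interior of $Q$. By compactness, it remains to treat solutions that enter $Q$. There $\dot\xi=\xi^2+b$ and $\dot w=-14w$. Such a solution can leave only through the face $\xi=d$, which is a compact subset of $\mathcal B_0$. If it never leaves, then $w\to0$ and $\limsup|\xi|\le\sup|b|^{1/2}$. ∎

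Call a network solution in $\Omega^N$ *settled* if one of these alternatives holds for every end-node and the hub satisfies the following condition. Under mean-field coupling, it obeys one of the same alternatives. Under the other couplings, where we call it a *fast hub*, it eventually stays outside $B$.

### B. The desynchronized group

**Proposition 2.** *Given $\eta$, take $\delta_1$ and $\kappa$ sufficiently small and $N$ sufficiently large. For a fast hub take $\lambda$ sufficiently large too. Then, outside a Lebesgue null set of initial states, every settled solution has fewer than $\eta n/2$ non-solitary end-nodes near $\Lambda$. Moreover, a settled solution with at least $\eta n$ end-nodes near $\Lambda$ has at least $cN$ exponentially growing singular values.*

The proof adapts the volume and pressure method of Bowen, Ruelle and Young [12]. Two linked nodes share one itinerary, but following it costs both of them phase-space volume. The estimates must be uniform in $N$, and a fast hub is not weakly coupled.

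*Step 1: the isolated attractor.* There is $\tau\ge1$ such that the time-$\tau$ Lorenz map $\phi$ satisfies, on $\Lambda$,

$$
\|D\phi|_{E^s}\|\le e^{-13\tau},\qquad \|(D\phi|_{E^c})^{-1}\|\le e^{3\tau},\qquad J:=|\det D\phi|_{E^c}|\ge2. \tag{8}
$$

The third bound is area expansion. The first follows from it, because the divergence is $-41/3$ and the angle of the splitting is bounded below.

For the second bound, take an ergodic measure other than the point mass at the origin. By recurrence, the flow direction has exponent zero. This is not the exponent of $E^s$, so the exponents in $E^c$ are zero and a positive number. At the origin they are $-8/3$ and a positive number. The uniform growth rate of a continuous subadditive sequence is the supremum of its rates over ergodic measures [13]. This gives the second bound.

The same list of exponents and Ruelle's inequality show that every ergodic measure of $\phi|_\Lambda$ has entropy at most $\int\log J$. By the variational principle, $-\log J$ has pressure at most zero [14]. Put $\theta=\eta/200$ and $J_\ell=\prod_{t<\ell}J\circ\phi^t$. For any $\delta>0$ and all large $\ell$, a maximal $(\ell,\delta)$-separated set $\mathcal A\subset\Lambda$ therefore satisfies

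$$
\sum_{a\in\mathcal A}J_\ell(a)^{-1}\le e^{\theta\ell},\qquad \sum_{a\in\mathcal A}J_\ell(a)^{-2}\le2^{-\ell}e^{\theta\ell}. \tag{9}
$$

By maximality, every orbit in $\Lambda$ stays within $\delta$ of the orbit of some $a\in\mathcal A$ for $\ell$ steps. We choose $\delta$ in Step 3, then $\ell$, and then $\delta_1\le\min(\delta,d)$ and the bounds on $\kappa$ and $\lambda$.

*Step 2: differences of solutions.* Let $\Delta=u-u'$ be the difference of two solutions that are settled from time zero, with the same nodes near $\Lambda$ and near $P$. For a node outside $B$,

$$
\frac{d}{dt}\binom{\Delta y}{\Delta z}=\begin{pmatrix}-1&-x\\x&-8/3\end{pmatrix}\binom{\Delta y}{\Delta z}+\binom{28-z'}{y'}\Delta x. \tag{10}
$$

The symmetric part of this matrix is constant. Hence its propagator $S$ over time $\tau$ has singular values in $[e^{-3\tau},1]$.

Use the norm $\|\Delta\|=\max(\omega|\Delta_1|,|\Delta_2|,\dots,|\Delta_N|)$, with $\omega=\sqrt\kappa$ for a fast hub and $\omega=1$ otherwise. The input to an end-node then satisfies $\kappa|\Delta h|\le\sqrt\kappa\|\Delta\|$. For a fast hub, variation of constants gives

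$$
\omega|\Delta x_1(t)|\le e^{-\lambda t}\|\Delta(0)\|+\sqrt\kappa\sup_{s\le t}\|\Delta(s)\|+C\int_0^te^{-\lambda(t-s)}\|\Delta(s)\|\,ds.
$$

Gronwall's inequality now yields $\|\Delta(t)\|\le C\|\Delta(0)\|$ on $[0,\tau]$, for all three couplings. Substitute this bound back and use (10). We obtain

$$
\Delta_i(\tau)=\begin{cases}
D\phi(a)\,\Delta_i(0),&u_i(0),u_i'(0)\text{ within }3\delta\text{ of }a\in\Lambda,\\
\operatorname{diag}(1,e^{-14\tau},e^{-14\tau})\,\Delta_i(0),&\text{node near }P,\\
\operatorname{diag}(0,S)\,\Delta_1(0),&\text{fast hub},
\end{cases} \tag{11}
$$

up to an error of weighted norm at most $C(\delta+\sqrt\kappa+\lambda^{-1})\|\Delta(0)\|$. The term $\lambda^{-1}$ is absent for mean-field coupling.

*Step 3: the volume of an itinerary.* Sample solutions at multiples of $\tau$, and group the steps into blocks of length $\ell$. For small $\delta_1$ and $\kappa$, a node near $\Lambda$ stays within $2\delta$ of the orbit of some $a\in\mathcal A$ during each block.

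An *itinerary* lists one point of $\mathcal A$ for each block and each node near $\Lambda$, to be followed within $3\delta$. For a fast hub it also lists, at each step, a matrix within $\delta$ of $S$. These matrices come from a fixed net of $H$ matrices with singular values in $[e^{-3\tau},1]$. The number $H$ does not depend on $N$.

Fix an itinerary. At step $t$, split the network state into linear coordinates $(v_t,s_t)$ as follows.

- Near $\Lambda$, use orthonormal coordinates on $E^c$ and on $E^s$ at the current reference point.
- Near $P$, use $x$ and $(y,z)$.
- For a fast hub, use $\omega(y,z)$ and $\omega x$.

In each case the first item belongs to $v_t$. Thus $v_t$ has dimension $D\le2N$. Use maximum norms over the nodes, and put $r_t=\max(|\Delta v_t|,|\Delta s_t|)$, which is uniformly comparable with $\|\Delta\|$.

Between blocks a reference point jumps by $O(\delta)$. Since the splitting is uniformly continuous, the coordinates change by orthogonal maps on the two factors, up to an error that vanishes with $\delta$. So for small $\delta$, $\kappa$ and (for a fast hub) $\lambda^{-1}$, equations (8) and (11) give

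$$
|\Delta v_{t+1}-A_t\Delta v_t|\le\theta e^{-3\tau}r_t,\qquad |\Delta s_{t+1}|\le(e^{-13\tau}+\theta e^{-3\tau})r_t. \tag{12}
$$

Here $A_t$ is block diagonal and depends only on the itinerary. It satisfies $\|A_t^{-1}\|\le e^{3\tau}$ and $|\det A_t|\ge e^{-6\tau}\prod J$, where the product runs over the current reference points.

Consider two solutions with this itinerary and the same $s_0$. By (12) and induction, $|\Delta s_t|\le|\Delta v_t|$ at every step. Consequently
$$|\Delta v_t|\le(1-\theta)^{-1}|A_t^{-1}\Delta v_{t+1}|.$$
On this family of solutions, $v_t$ is therefore a Lipschitz function of $A_t^{-1}v_{t+1}$. In any norm on $\mathbb R^D$, a map with Lipschitz constant $K$ multiplies volume by at most $K^D$. Here $(1-\theta)^{-D}\le e^{3\theta N}$, and the final values of $v$ lie in a bounded set. Integrating over $s_0$, we find that the initial states with a given itinerary of $t_*$ steps have volume at most

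$$
C_N\,e^{3\theta Nt_*}\prod_{t<t_*}|\det A_t|^{-1}, \tag{13}
$$

where $C_N$ depends neither on the itinerary nor on $t_*$.

*Step 4: linked pairs.* An end-node near $\Lambda$ cannot be linked to one near $P$. So if at least $\eta n/2$ end-nodes near $\Lambda$ are non-solitary, there are $q=\lceil\eta n/6\rceil$ disjoint linked pairs among them. Fix these pairs, and fix which nodes are near $\Lambda$.

By (10), the time average of the full distance $|u_i-u_j|$ tends to zero for each pair. Call a block *good* if all $q$ pairs stay $\delta$-close throughout it. Velocities are bounded, so the proportion of good blocks tends to one. In a good block we may assign the same point of $\mathcal A$ to both members of each pair.

Let $t_*$ be a multiple of $\ell$. Sum (13) over all patterns in which at least half of the blocks are good, and over the corresponding itineraries. Use the second bound in (9) for each pair in a good block, and the first bound otherwise. The total volume is at most

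$$
C_N\left(2He^{6\tau}e^{4\theta N}2^{-q/2}\right)^{t_*}.
$$

We have $4\theta N\le0.04\,\eta n$ and $(q/2)\log2\ge0.05\,\eta n$. For large $n$ the bound thus tends to zero as $t_*\to\infty$, so the initial states in question form a null set. There are finitely many choices of nodes and pairs, and countably many integer settling times. The flow preserves null sets, and the first assertion follows.

*Step 5: exponents.* The inequalities (12) also hold for tangent vectors. Suppose at least $\eta n$ end-nodes are near $\Lambda$. Then the $v$-projection of the tangent space $\{s_0=0\}$ gains a volume factor of at least $2^{\eta n}e^{-6\tau-3\theta N}\ge e^{\eta n/2}$ per step.

After $t$ steps, the product of the $D\le4n$ largest singular values is therefore at least $C_N^{-1}e^{\eta nt/2}$. By Step 2, each is at most $C_Ne^{Ct}$. Those below $e^{\eta t/16}$ contribute at most $e^{\eta nt/4}$ to the product. So for large $t$, at least $\eta n/(5C)$ of them exceed $e^{\eta t/16}$. ∎

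### C. The synchronized cluster

Put $\alpha=\min(\varepsilon,\eta)/8$. Choose compact sets $K_1\subset W$ and $K_0\subset\mathcal B_0$ in the support of $\nu$, with $\nu(K_1)>p-\alpha$ and $\nu(K_0)>1-p-\alpha$. Let $I_1$ and $I_0$ be the sets of end-nodes starting in them. By Hoeffding's inequality,

$$
|I_1|\ge(p-2\alpha)n,\qquad |I_0|\ge(1-p-2\alpha)n \tag{14}
$$

with probability at least $1-2e^{-2\alpha^2n}$. We work on this event. For mean-field coupling we also require the hub to start in $K_0\cup K_1$, which costs probability at most $2\alpha<\eta$.

By compactness and Lemma 1, there are $T$ and $d'\in(0,d)$ with the following properties for all small $\mu$ and $\kappa$. From time $T-1$ on, (6) holds and solutions of (7) from $K_0$ have $|x|\le30$. During $[T-1,T]$, solutions of (7) from $K_1$ lie in $Q\cap\{\xi\le-d'\}$. For $t\ge T-1$, equations (3), (6) and (14) then give

$$
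\begin{aligned}
\bar x&\le(p+2\alpha)(L+1)+30\le(p+\varepsilon/2)L-1,\\
\bar x&\ge(p-2\alpha)(L-1)-\rho-1\ge(p-\varepsilon/2)L+1.
\end{aligned} \tag{15}
$$

The first line holds forever. The second holds as long as all of $I_1$ remains in $Q$.

For a fast hub with large $\lambda$, variation of constants puts $x_1(t)$ within 1 of the range of $m$ over $[t-1,t]$. So for $t\ge T$ we have $x_1\le\rho+1$ under conjugate coupling, and $x_1\le(p+\varepsilon/2)L<L-1$ under diffusive coupling. The fast hub therefore stays outside $B$. By Lemma 1, the solution is settled for all three couplings.

An end-node in $Q$ obeys

$$
\dot\xi=\mu+\xi^2-\kappa\xi-\kappa(L-h),\qquad \dot w=-14w. \tag{16}
$$

*Proof of (b).* We claim that $\kappa(L-h)>\mu$ for all $t\ge T$.

For conjugate coupling, and for a mean-field hub starting in $K_0$, we have $L-h\ge(1-\varepsilon/2)L$. For diffusive coupling we have $L-h\ge(1-p-\varepsilon/2)L$. In these cases $k\ge k^+$ gives the claim.

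For a mean-field hub starting in $K_1$, put $\zeta=[\kappa(1-p-3\varepsilon/4)L]^{1/2}$. Then $\zeta\le d'$ if $k_0$ is small, and $k\ge k_{\rm m}^+$ gives $\kappa\zeta>\mu$. At $\xi_1=-\zeta$, the first line of (15) yields
$$\dot\xi_1=\mu+\zeta^2-\kappa(x_1-\bar x)\le\mu-\kappa\varepsilon L/4<0.$$
So the hub stays in $Q$ with $L-h=-\xi_1\ge\zeta$, which proves the claim.

By the claim and (16), the set $Q\cap\{\xi\le0\}$ traps all of $I_1$. In this set
$$\frac{d}{dt}(\xi_i-\xi_j)=(\xi_i+\xi_j-\kappa)(\xi_i-\xi_j),$$
so $I_1$ synchronizes at rate at least $\kappa$. The nodes of $I_0$ end near $\Lambda$. By Proposition 2, almost surely all but $\eta n/2$ of them are solitary, and $cN$ singular values grow exponentially. Together with (14), this proves (b). ∎

For fixed $\mu$ and $k$, the trapping and contraction inequalities have margins independent of $N$. A $C^1$-small change of $f$ on $\Omega$ adds only a small forcing in Lemma 1 and a small Lipschitz error in (10) and (11). So (b) persists on a $C^1$-neighbourhood of $f_\mu$ that does not shrink with $N$. In particular, it holds for some polynomial nodes.

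### D. Release below the threshold

If some end-nodes left the bottleneck early, they would lower $\bar x$ and could trap the rest. We show that this does not happen, because $I_1$ passes through as a tight bunch. Put $\gamma=\varepsilon/10$ and $\chi_*=\gamma d'^2/8$.

**Lemma 3.** *Let $\chi_-\le\chi_+$ solve $\dot\chi=\chi^2+G(t)$, with $\chi_+(0)\le-d'$ and $\chi_+(0)-\chi_-(0)\le1$. Suppose that, until $\chi_+$ reaches $\chi_*$,*

$$
G\le2\mu\ \text{ when }\chi_+\le0,\qquad G\ge\gamma\mu\ \text{ when }t\ge\mu^{-1/2}. \tag{17}
$$

*If $\mu$ is small, then $\chi_+$ reaches $\chi_*$, and at that moment $\chi_-\ge\chi_*/2$.*

*Proof.* To reach zero, $\chi_+$ needs a time of at least $(2\mu)^{-1/2}\arctan(d'/\sqrt{2\mu})\ge\mu^{-1/2}$. From time $\mu^{-1/2}$ on it increases at rate at least $\gamma\mu$, so it reaches $\chi_*$.

The gap $\Gamma=\chi_+-\chi_-$ obeys $\dot\Gamma\le2\chi_+\Gamma$. By (17), we have $2\chi_+\le\frac{d}{dt}\log(\chi_+^2+2\mu)$ while $\chi_+\le0$, and $2\chi_+\le\frac{d}{dt}\log(\chi_+^2+\gamma\mu)$ afterwards. Hence, on arrival at $\chi_*$,
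$$\Gamma\le\frac{2\mu}{d'^2}\Big(1+\frac{\chi_*^2}{\gamma\mu}\Big)=\frac{2\mu}{d'^2}+\frac{\chi_*}4\le\frac{\chi_*}2.\qquad∎$$

*Proof of (a).* Measure time from $T$. With $\chi=\xi-\kappa/2$, equation (16) takes the form in Lemma 3, with $G=\mu-\kappa(L-h)-\kappa^2/4$. Let $\xi_+$ and $\xi_-$ be its solutions starting at $-d'$ and $-d$, driven by the actual signal $h(t)$. They enclose all of $I_1$. So $I_1$ stays in $Q$, and both lines of (15) hold, until $\chi_+$ reaches $\chi_*$. Note also that $k\le k^-$ implies $\kappa=O(\mu^{2/3})$. We now check (17).

For conjugate coupling, or a mean-field hub from $K_0$, we have $0<L-h\le(1+\varepsilon/2)L$. For diffusive coupling, $0<L-h\le(1-p+\varepsilon/2)L$. In these cases $\varepsilon\mu/4-\kappa^2/4\le G\le\mu$, which gives (17) for small $\mu$.

For a mean-field hub from $K_1$, we have $G=\mu+\kappa\xi_1-\kappa^2/4$. The hub cannot overtake $\xi_+$, because at equality $\dot\xi_+-\dot\xi_1=\kappa(x_1-\bar x)>0$. So it stays in $Q$, and $G\le\mu+\kappa^2/4\le2\mu$ while $\chi_+\le0$.

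Now put $\zeta=[\kappa(1-p+\varepsilon/2)L]^{1/2}$. By (15), $\dot\xi_1\ge\xi_1^2-\zeta^2$, and so
$$\xi_1\ge-\zeta\coth(\zeta t)\ge-\zeta-1/t.$$
The assumption $k\le k_{\rm m}^-$ gives $\kappa\zeta\le(1-\varepsilon/8)\mu$. For $t\ge\mu^{-1/2}$ and small $\mu$ we conclude that
$$G\ge\varepsilon\mu/8-\kappa\sqrt\mu-\kappa^2/4\ge\gamma\mu.$$

In every case, Lemma 3 brings all of $I_1$ to $\xi\ge\chi_*/2$. This level does not depend on $\mu$ or $\kappa$. Beyond it, $\dot\xi=\xi^2+b\ge\chi_*^2/8$ whatever the hub does. So all of $I_1$ leaves through the face $\xi=d$ and ends near $\Lambda$. By (14) and Proposition 2, almost surely at least $(1-4\alpha-\eta/2)n\ge(1-\eta)n$ end-nodes are solitary. ∎

### E. Strong coupling

*Proof of (c).* Let $F$ bound the $x$-component $f_x$ of the field in absolute value on $\Omega$. Take $\kappa\ge\max\{5F,(10+\rho)^2\}$. We first show that all end-nodes eventually stay outside $B$. For conjugate coupling this follows from $\dot x_i\le F+\kappa(\rho-x_i)$.

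For the other couplings, (1) gives $\limsup|x_i-x_j|\le2F/\kappa$ for end-nodes, and $\limsup|x_1-\bar x|\le2F/\kappa$. So eventually all $x$-coordinates lie within 1 of each other. Put $X=(\kappa x_1+\lambda\bar x)/(\kappa+\lambda)$. The coupling cancels in $\dot X$, which is an average of the values $f_x(u_i)$ giving the end-nodes total weight at least $1/2$.

With probability at least $1-e^{-\varepsilon^2n/2}$, at least $\varepsilon n/2$ end-nodes start in $R\le29$. By (2) they remain there. If $X\ge L/2$, these nodes have $f_x\le300-5L\le-3L$, and all nodes have $f_x\le1$. Then $\dot X\le1-3\varepsilon L/4<0$. So eventually every node has $x\le L/2+1$ and lies outside $B$.

For the difference $\Delta$ of two end-nodes, (10) now gives the familiar Lorenz estimate [15]
$$
\tfrac12\tfrac{d}{dt}|\Delta|^2\le-(10+\kappa)\Delta x^2+(10+\rho)|\Delta x\Delta y|+\rho|\Delta x\Delta z|-\Delta y^2-\tfrac83\Delta z^2\le-\tfrac12|\Delta|^2.
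$$
This proves (c) and completes the proof of the Theorem. ∎

## IV. Conclusions

We have proved that chimera states can be the typical outcome of random initial conditions in a star of identical chaotic oscillators, under each of the three couplings of [2]. The chimeras are permanent at finite $N$, macroscopic, extensively chaotic and robust. Their cluster rests on a state that the isolated node does not possess, and it appears at the explicit thresholds (5). Conjugate coupling has the lowest threshold for prevalence, which is in line with the wider chimera bands reported for it in [2].

The result has limits. The initial law must lie in the basin of the Lorenz attractor and give positive weight to $W$. The patterns are determined up to a fraction $\eta$ of the end-nodes, and the range $k_0<k<k_1$ is not treated. Prevalence for the unaltered Lorenz and Rössler nodes, at the coupling strengths simulated in [2], remains open.

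## References

1. Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. **5**, 380 (2002); D. M. Abrams and S. H. Strogatz, Phys. Rev. Lett. **93**, 174102 (2004).
2. C. Meena, K. Murali and S. Sinha, *Chimera states in star networks*, arXiv:1509.01093.
3. M. Bhindwar, A. Poolamanna, Y. P. Patil and C. Meena, *Chimera states in wheel networks*, arXiv:2601.01411.
4. M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E **84**, 015201 (2011).
5. Y. S. Cho, T. Nishikawa and A. E. Motter, *Stable chimeras and independently synchronizable clusters*, arXiv:1707.06657.
6. Y. Zhang and A. E. Motter, *Mechanism for strong chimeras*, arXiv:2101.12230.
7. C. Bick and P. Ashwin, Nonlinearity **29**, 1468 (2016).
8. J. Eldering, J. S. W. Lamb, T. Pereira and E. Roque dos Santos, Nonlinearity **34**, 5344 (2021).
9. F. M. Sélley and M. Tanzi, *Synchronization for networks of globally coupled maps in the thermodynamic limit*, arXiv:2110.05618.
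10. A. Yeldesbay, A. Pikovsky and M. Rosenblum, arXiv:1402.4328; V. K. Chandrasekar, R. Gopal, A. Venkatesan and M. Lakshmanan, arXiv:1406.7504; S. R. Ujjwal, N. Punetha, A. Prasad and R. Ramaswamy, Phys. Rev. E **95**, 032203 (2017).
11. W. Tucker, Found. Comput. Math. **2**, 53 (2002); C. A. Morales, M. J. Pacifico and E. R. Pujals, Ann. Math. **160**, 375 (2004); see also V. Araújo and I. Melbourne, arXiv:1604.06924.
12. R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975); L.-S. Young, Trans. Amer. Math. Soc. **318**, 525 (1990).
13. S. J. Schreiber, J. Differential Equations **148**, 334 (1998).
14. D. Ruelle, Bol. Soc. Bras. Mat. **9**, 83 (1978); P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982), Chap. 9.
15. V. N. Belykh, I. V. Belykh and M. Hasler, Physica D **195**, 159 (2004).
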